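\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{figure}{section}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}
\newcommand{\etal}{\textit{et~al.}}

\title{Shortest Path in a Polygon with Little Space,\\ by Guessing and Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Har-Peled showed that the shortest path between two points of a simple
$n$-gon, stored in read only memory, can be computed with $O(m)$ words of
work space in $O(n^2/m)$ expected time, for $m=O(n/\log^2 n)$. We give a
short proof. Our algorithm is deterministic, takes $O(n^2/m+n\log m)$ time
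for every $m$, and relies only on plane sweep triangulation and the funnel
algorithm.

The algorithm never decomposes the input polygon. It triangulates a piece
of the boundary, of size $O(m)$, as if the rest did not exist. One scan
with a stack then reveals how much of this guess is correct.
\end{abstract}

\section{Introduction}

An algorithm that is short of memory can make up for it by rereading its
input. For shortest paths in a simple polygon the exchange rate is known:
$m$ words of memory and about $n/m$ readings are enough. The known proofs
of this fact are long, and the purpose of this paper is to give a short
one.

\paragraph*{The model.}
We work in the model of \cite{h-16}. The input sits in a read only array,
and the algorithm has $O(m)$ words of \emph{work space}. A word holds a
real number or a pointer, and arithmetic takes constant time. The output
is written to a stream that cannot be read back. See \cite{bkm-18} for a
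survey.

\paragraph*{The problem.}
The input is a simple polygon $P$, given by its $n$ vertices in
counterclockwise order, and two points $s,t\in P$. We have to report the
shortest path from $s$ to $t$ in $P$, and its length.

Asano \etal\ \cite{amrw-11} did this in $O(n^2)$ time with constant space.
With $O(m)$ space, $O(n^2/m)$ time suffices after quadratic preprocessing
\cite{abb-13}. Har-Peled \cite{h-16} removed the preprocessing. His
expected running time is $O(n^2/m+n\log m\log^4(n/m))$, which is
$O(n^2/m)$ for $m=O(n/\log^2 n)$. He walks through a decomposition derived
from the medial axis, and finds its cells by solving violator space
problems with pseudo-random sequences.

Oh and Ahn \cite{oa-19} later obtained $O(n^2/m)$ deterministic time, and
theirs is the simplest earlier proof that we know. They compute the
vertical extensions of all the vertices in batches, using linear time
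vertical decomposition. They then select extensions in three stages, prove
that these form a balanced subdivision of $P$, and route the path through
its pieces.

We prove Har-Peled's theorem with no subdivision and no randomness
(Theorem~\ref{thm:main}). If linear time triangulation is plugged in, the
same algorithm also gives the bound of Oh and Ahn.

\paragraph*{If linear space is available.}
In that case one triangulates the polygon and runs the funnel algorithm of
Lee and Preparata \cite{lp-84}. We use both steps as black boxes, and only
on inputs of size $O(m)$.

\paragraph*{Sketch of the new algorithm.}
Suppose the path has been reported up to a vertex $p$. Load the $2m$
boundary edges on either side of $p$, and triangulate around this chain,
ignoring the rest of the boundary. The diagonals that pass in front of $p$
are nested, so the rest of the boundary can destroy them only from the
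outside in. A stack therefore finds the last survivor in one scan. Just
beyond it lies a point $v$ of the ignored boundary, and the shortest path
from $p$ to $v$ can be computed in memory. We shoot at most one ray from
this path, and cut the polygon along the result. This removes at least $m$
edges, so there are $O(n/m)$ rounds.

\paragraph*{Borrowed ideas.}
Shrinking a subpolygon that contains $t$ by shooting rays comes from
\cite{amrw-11}, and bounding that subpolygon by a funnel from
\cite{abb-13}. Har-Peled \cite{h-16} keeps the funnel small by extending a
middle edge, and our ray is a version of his. Oh and Ahn
\cite[Lemma~1]{oa-19} also hold one chain in memory and stream the boundary
past it. Decomposing a subchain as a guide to the whole polygon goes back
at least to Chazelle \cite{c-91}, and popping a stack along a simple chain
is familiar from visibility algorithms \cite{l-83}. As far as we know, the
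new ingredient is Lemma~\ref{lem:reach}, together with the observation
that it makes a decomposition unnecessary.

\paragraph*{Paper organization.}
Section~\ref{sec:reach} shows how to reach the ignored boundary.
Section~\ref{sec:path} uses this to compute the shortest path.

\section{Reaching the far boundary}
\label{sec:reach}

\subsection{Geodesics}

Polygons are simple and closed, and may have angles of $180^\circ$. We do
not assume general position. A \emphi{chord} of a polygon $Q$ is a segment
that has its endpoints on $\partial Q$ and otherwise lies in the interior
of $Q$. A \emphi{geodesic} is a shortest path in $Q$. A \emphi{bend} of a
path is a point where it changes direction. We write $\gamma[x,y]$ for the
portion of a path or chain $\gamma$ between $x$ and $y$. We need the
following standard facts.

\begin{compactenum}[(G1)]
\item Two points of $Q$ are joined by a unique geodesic, which is
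polygonal. A polygonal path in $Q$ is a geodesic if and only if each bend
is a vertex of $Q$ at which the angle of the path, measured inside $Q$,
exceeds $180^\circ$ \cite{lp-84,hs-94}.

\item By uniqueness, two geodesics intersect in a connected set. In
particular, if a chord cuts $Q$ into two parts, then the geodesic between
two points of one part stays in that part.

\item A plane straight line graph with $k$ vertices can be triangulated in
$O(k\log k)$ time and $O(k)$ space \cite[Chapter~3]{bcko-08}. In a
triangulated $k$-gon, a geodesic can be computed in $O(k)$ time
\cite{lp-84}. Following it through the triangulation lists all the
vertices it touches, in the same time.
\end{compactenum}

\subsection{The guess}

Let $Q$ be a polygon with $O(n)$ vertices, whose boundary is split at two
vertices into two chains. The \emphi{near chain} $C=c_1c_2\cdots c_k$ runs
counterclockwise, so $Q$ is on its left. It is stored in the work space.
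The \emphi{far chain} $M$ continues from $c_k$ to $c_1$, includes both of
these vertices, and can be scanned in $O(n)$ time. Fix a vertex $p=c_h$,
and assume for now that $3\le h\le k-2$.

Enclose $Q$ in the interior of a large triangle. Let $T$ be a
triangulation of the graph formed by this triangle and $C$. Since $T$
ignores $M$, its edges may cross $M$.

\begin{defn}
An edge $c_ac_b$ of $T$, with $1<a\le h<b<k$, is a \emphi{gate} if it is
$c_hc_{h+1}$, or if it leaves both of its endpoints into the interior of
$Q$. Its \emphi{span} is the interval $[a,b]$.
\end{defn}

The condition involves only the edges of $C$ at $c_a$ and $c_b$, so it can
be tested in constant time. A gate that $M$ misses is either $c_hc_{h+1}$
or a chord of $Q$. See Figure~\ref{fig:gates}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.35,yscale=0.9]
\coordinate (c1) at (-0.3,4.2); \coordinate (c2) at (0.3,3.2);
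\coordinate (c3) at (-0.2,1.6); \coordinate (c4) at (0.8,0);
\coordinate (c5) at (2.4,0.2);  \coordinate (c6) at (3.2,1.4);
\coordinate (c7) at (2.8,3.0);  \coordinate (c8) at (3.4,4.2);
\coordinate (v) at (1.3,2.1);
\fill[black!12] (c3)--(c4)--(c5)--(c6)--(v)--cycle;
\draw[dashed] (c3)--(c5) (c3)--(c6) (c2)--(c6) (c2)--(c7);
\draw[very thick] (c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c7)--(c8);
\draw[red,thick] (c8)--(2.2,4.6)--(v)--(1.0,4.6)--(c1);
\node[left] at (c1) {$c_1$};  \node[right] at (c8) {$c_k$};
\node[left] at (c2) {$w$};    \node[left] at (c3) {$c_a$};
\node[right] at (c6) {$c_b$}; \node[below] at (c4) {$p$};
\node[below] at (v) {$v$};    \node at (2.0,1.2) {$g$};
\node[red] at (2.9,4.7) {$M$}; \node at (3.3,2.4) {$C$};
\end{tikzpicture}
\caption{The gates are the dashed segments and the bottom edge. The largest
gate missed by $M$ is $g=c_ac_b$, and the triangle of $T$ beyond it is
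$c_ac_bw$. The polygon $Q_0$ is shaded.}
\label{fig:gates}
\end{figure}

\begin{lemma}
\label{lem:nested}
The spans of the gates are nested. By the time $M$, traversed from $c_k$,
meets a gate, it has met every gate of larger span.
\end{lemma}

\begin{proof}
Let $g=c_ac_b$ be a gate other than $c_hc_{h+1}$. Then
$J=C[c_a,c_b]\cup g$ is a simple closed curve. Orient it along $C$. It
splits the plane into a left region and a right region (either may be the
unbounded one). Since $g$ lies within the interior angles of $Q$ at $c_a$
and $c_b$, the edges $c_ac_{a-1}$ and $c_bc_{b+1}$ leave $J$ to the right.
Edges of $T$ do not cross, so all of $C\setminus J$ is in the right region.

Let $g'$ be a gate with an endpoint $c_i$, where $a<i<b$. Either $g'$ is
the edge $c_hc_{h+1}$ of $J$, or it leaves $c_i$ to the left. In both cases
$g'$ avoids the right region, so its span is contained in $[a,b]$. All
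spans contain $[h,h+1]$, so if two were not nested, one would have an
endpoint strictly inside the other. We have just ruled this out.

Finally, if the span of $g'$ is smaller than that of $g$, then $g'$ has
such an endpoint $c_i$, and so avoids the right region. The chain $M$
starts in the right region, and thus cannot reach $g'$ without meeting
$J$. As $M$ is disjoint from $C[c_a,c_b]$, it meets $J$ in $g$.
\end{proof}

\subsection{The check}

\begin{lemma}
\label{lem:reach}
Let $p$ be any vertex of $C$ other than $c_1$ and $c_k$. In
$O(n+k\log k)$ time and $O(k)$ space, one can compute a point $v\in M$ and
the geodesic $\pi$ from $p$ to $v$ in $Q$, such that $\pi$ meets $M$ only
at $v$.
\end{lemma}

\begin{proof}
If $p$ is adjacent on $C$ to $c_1$ or $c_k$, return that edge. Otherwise
compute $T$, bucket sort the gates by $b-a$, and put them on a stack with
the largest on top. Scan the edges of $M$ in order, starting at $c_k$.
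While the current edge meets the top gate, pop that gate. The scan takes
$O(n+k)$ time.

By Lemma~\ref{lem:nested} and induction from the top of the stack, every
gate that $M$ meets is popped by the first edge that meets it. No other
gate is popped, and in particular $c_hc_{h+1}$ stays. So the final top
$g=c_ac_b$ is the largest gate that $M$ misses.

Let $Q^+\subseteq Q$ be the polygon obtained by replacing $C[c_a,c_b]$ with
$g$. It lies to the left of $g$, directed from $c_a$ to $c_b$. Let
$\Delta=c_ac_bw$ be the triangle of $T$ on that side. The interior of
$\Delta$ avoids $C$. Hence a triangle with base $g$ that is contained in
$\Delta$, and whose interior avoids $M$, lies in $Q^+$.

We claim that $M$ meets $\Delta$. If not, then $\Delta\subseteq Q^+$, so
$w=c_i$ for some $i\notin[a,b]$ with $1<i<k$. If $i>b$, the side $c_ac_i$
of $\Delta$ is a chord of $Q$. It is therefore a gate that is larger than
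$g$ and is missed by $M$, a contradiction. If $i<a$, the same holds for
$c_ic_b$.

A second scan finds a point $v\in M\cap\Delta$ nearest to the line through
$g$. The triangle $c_ac_bv$ meets $M$ only at $v$, so it lies in $Q^+$, and
each of its sides $c_av$ and $c_bv$ is a chord or an edge of $Q$. Cutting
$Q$ along these sides leaves the polygon $Q_0$ with vertices
$c_a,\dots,c_b,v$. It contains $p$, and meets $M$ only at $v$. Compute the
geodesic from $p$ to $v$ in $Q_0$ by (G3). By (G2), it is also the geodesic
in $Q$.
\end{proof}

\section{Computing the shortest path}
\label{sec:path}

We may assume that $s$ and $t$ are distinct vertices of $P$. Indeed, if $t$
is an interior point, cut $P$ along the vertical chord through $t$ and keep
a part that contains $s$. Then do the same with the roles exchanged, and
declare both points to be vertices. This takes $O(n)$ time and, by (G2),
preserves the geodesic. The new vertex list consists of $O(1)$ points and
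$O(1)$ intervals of the input, so it can be accessed like an array.

\subsection{Description of the algorithm}

We maintain a polygon $Q$ with two distinct vertices $p$ and $t$.
Initially, $Q=P$ and $p=s$. The boundary of $Q$ consists of two chains from
$p$ to $t$, called its \emphi{sides}. The \emphi{rank} of a vertex on a
side is the number of edges that precede it there. There are two
invariants.

\begin{compactenum}[({I}1)]
\item The output so far, followed by the geodesic from $p$ to $t$ in $Q$,
is the geodesic from $s$ to $t$ in $P$.
\item On each side, the vertices of rank larger than $m$ are consecutive
vertices of $P$.
\end{compactenum}

\smallskip\noindent
By (I2), a side is stored as at most $m+1$ points and one interval of
indices. If both sides have at most $2m$ edges, we finish in memory using
(G3). Otherwise we perform the following \emphi{round}, and repeat.

\begin{enumerate}
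\item \textbf{Reach.} Let $C$ consist of the first $2m$ edges of each side
(or the whole side, if it is shorter), and let $M$ be the rest of
$\partial Q$. Note that $t\in M$. Compute $v$ and $\pi$ by
Lemma~\ref{lem:reach}. If $v=t$, output $\pi$ and stop. Otherwise, let $A$
be the side that contains $v$, and let $B$ be the other side.

\item \textbf{Shoot.} Let $y$ be the first bend of $\pi$ that lies on $A$
and has rank at least $m$. Extend the segment of $\pi$ that enters $y$
until it next hits $\partial Q$, at a point $z$. Let $\gamma$ be $\pi[p,y]$
followed by $yz$. If there is no such $y$, let $z=v$ and $\gamma=\pi$. If
$z=t$, output $\gamma$ and stop.

\item \textbf{Cut.} Let $S$ be the side that contains $z$, and let $x$ be
the last point of $\gamma$ on the other side $S'$ (possibly $x=p$). Output
$\gamma[p,x]$, and let $\sigma=\gamma[x,z]$. Replace $p$ by $x$, and
replace $Q$ by the polygon $Q'$ bounded by $\sigma$, $S[z,t]$ and
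$S'[x,t]$. The vertices of $Q'$ along $\sigma$ are $x$, $z$ and the bends
of $\sigma$.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}
\label{lem:shoot}
The path $\gamma$ is a geodesic, and one of the following holds.
\begin{compactenum}[\quad(a)]
\item $z\in A\cap M$, and $\gamma$ meets $A[z,t]$ only at $z$.
\item $z\in B\setminus\{p,t\}$, the bend $y$ exists, and $yz$ is a chord.
\end{compactenum}
\end{lemma}

\begin{proof}
If $y$ does not exist, then (a) holds by Lemma~\ref{lem:reach}. Otherwise,
the angle of $\pi$ at $y$ exceeds $180^\circ$ inside $Q$, so the extension
enters the interior of $Q$ strictly between the two segments of $\pi$ at
$y$. Thus $yz$ is a chord, and $\pi$ crosses it at $y$. Also, $\gamma$ is
straight at $y$, so it is a geodesic by (G1).

By (G2), $\pi$ meets the chord nowhere else, so the chord separates $p$
from $v$. Since $y\notin M$, it lies on $A$ between $p$ and $v$. Hence $z$
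lies on the other arc of $\partial Q$ between $p$ and $v$. If $z$ is on $A$
beyond $v$, we get (a), as $\gamma$ meets $M$ only at $z$. Otherwise we get
(b).
\end{proof}

\begin{lemma}
\label{lem:cut}
The cut preserves (I1) and (I2), and $Q'$ has at least $m$ fewer edges
than $Q$.
\end{lemma}

\begin{proof}
The path $\sigma$ meets $S'$ only at $x$, by the choice of $x$. It meets
$S[z,t]$ only at $z$: in case (a) this is part of Lemma~\ref{lem:shoot},
and in case (b) we have $x=y$ and $\sigma$ is the chord $yz$. So the three
curves of Step~3 form a simple closed curve in $Q$, and it bounds a polygon
$Q'\subseteq Q$.

The rest of $\partial Q'$ belongs to $\partial Q$, so a path in $Q$ can
enter or leave $Q'$ only through $\sigma$. Either $p=x$ or $p\notin Q'$.
Hence the geodesic $\mu$ from $p$ to $t$ in $Q$ meets $\sigma$. Let $q$ be
its last point on $\sigma$. By uniqueness, $\mu[p,q]=\gamma[p,q]$, and
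after $q$ the path $\mu$ stays in $Q'$. Thus $\mu$ begins with
$\gamma[p,x]$, and $\mu[x,t]$ lies in $Q'$, where it is again shortest.
This proves (I1).

We now count edges. The side $S'$ is replaced by a suffix of itself.

In case (a), at least $2m$ whole edges of $A$ precede $z$, and they are
replaced by $\sigma$. The bends of $\sigma$ are not on $B$, and they come
before $y$ on $\pi$ if $y$ exists. So they are vertices of $A$ with ranks
in $\{1,\dots,m-1\}$, and $\sigma$ has at most $m$ edges.

In case (b), $A$ loses the edges before $y$, and there are at least $m$ of
them. The point $z$ is not on the first edge of $B$, since otherwise the
geodesic $\gamma$ would run along that edge and miss $y$. So at least one
whole edge of $B$ is replaced by the single edge $yz$.

In both cases the number of edges drops by at least $m$. The vertices along
$\sigma$ get rank at most $m$, and no other vertex gains rank. This proves
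(I2).
\end{proof}

\subsection{The result}

\begin{theorem}
\label{thm:main}
Let $P$ be a simple polygon with $n$ vertices in read only memory, let
$s,t\in P$, and let $1\le m\le n$. A deterministic algorithm reports the
shortest path from $s$ to $t$ in $P$, in order, together with its length,
using $O(m)$ work space and $O(n^2/m+n\log m)$ time. This is $O(n^2/m)$
for $m=O(n/\log n)$. With linear time triangulation, the running time is
$O(n^2/m)$ for every $m$.
\end{theorem}

\begin{proof}
The output is correct by (I1) and Lemma~\ref{lem:shoot}, and we add up its
length as it is written. By Lemma~\ref{lem:cut}, there are $O(n/m)$ rounds,
and $Q$ always has $O(n)$ edges and fits in $O(m)$ words. A round applies
Lemma~\ref{lem:reach} with $k\le 4m+1$, finds $z$ by one scan of
$\partial Q$, and reads $y$ and $x$ off the list of vertices touched by
$\pi$. It therefore takes $O(n+m\log m)$ time and $O(m)$ space, and so does
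the final computation in memory.

The $m\log m$ term comes only from triangulating. A simple polygon
\cite{c-91}, and more generally a constant number of disjoint simple
polygonal chains \cite{bc-94}, can be triangulated in linear time. With
these algorithms a round takes $O(n)$ time.
\end{proof}

\begin{remark}
The point $v$ may depend on points constructed in earlier rounds. This is
harmless in our model, but one more scan avoids it. Suppose that $y$ does
not exist and $v$ is interior to an edge, and let $u$ be the last bend of
$\pi$ (or $p$, if there is none). Slide $z$ from $v$ backward along this
edge until $uz$ contains a vertex other than $u$, or $u$ stops being a
bend. Let $\gamma$ be $\pi[p,u]$ followed by $uz$. The segment sweeps only
the part of $Q$ that was to be discarded, so Lemma~\ref{lem:shoot}(a) still
holds. Constructed vertices are strictly convex, so no geodesic passes
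through them. By induction, every edge of $Q$ then lies on a line through
two vertices of $P$, and $O(1)$ indices describe each vertex of $Q$.
\end{remark}

\section{Epilogue}

The trade-off rests on two observations.
\begin{compactenum}[(A)]
\item The gates of a chain are nested, so one scan checks all of them and
yields a geodesic to the far boundary.
\item Such a geodesic, and at most one ray, cut $m$ edges off the polygon.
\end{compactenum}
\smallskip
Each round still scans all of the remaining boundary. So our argument
leaves untouched Har-Peled's question \cite{h-16} of whether $O(n^2/m)$ can
be beaten.

\begin{thebibliography}{AMRW11}

\bibitem[ABB+13]{abb-13}
T.~Asano, K.~Buchin, M.~Buchin, M.~Korman, W.~Mulzer, G.~Rote, and
A.~Schulz. Memory-constrained algorithms for simple polygons.
\emph{Comput. Geom.}, 46(8):959--969, 2013. arXiv:1112.5904.

\bibitem[AMRW11]{amrw-11}
T.~Asano, W.~Mulzer, G.~Rote, and Y.~Wang. Constant-work-space algorithms
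for geometric problems. \emph{J. Comput. Geom.}, 2(1):46--68, 2011.

\bibitem[BC94]{bc-94}
R.~Bar-Yehuda and B.~Chazelle. Triangulating disjoint Jordan chains.
\emph{Int. J. Comput. Geom. Appl.}, 4(4):475--481, 1994.

\bibitem[BCKO08]{bcko-08}
M.~de~Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}. Springer, third
edition, 2008.

\bibitem[BKM18]{bkm-18}
B.~Banyassady, M.~Korman, and W.~Mulzer. Geometric algorithms with limited
workspace: A survey. arXiv:1806.05868, 2018.

\bibitem[Cha91]{c-91}
B.~Chazelle. Triangulating a simple polygon in linear time.
\emph{Discrete Comput. Geom.}, 6:485--524, 1991.

\bibitem[Har16]{h-16}
S.~Har-Peled. Shortest path in a polygon using sublinear space.
\emph{J. Comput. Geom.}, 7(2):19--45, 2016. Also in SoCG 2015.
arXiv:1412.0779.

\bibitem[HS94]{hs-94}
J.~Hershberger and J.~Snoeyink. Computing minimum length paths of a given
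homotopy class. \emph{Comput. Geom.}, 4(2):63--97, 1994.

\bibitem[Lee83]{l-83}
D.~T. Lee. Visibility of a simple polygon. \emph{Comput. Vision Graphics
Image Process.}, 22:207--221, 1983.

\bibitem[LP84]{lp-84}
D.~T. Lee and F.~P. Preparata. Euclidean shortest paths in the presence of
rectilinear barriers. \emph{Networks}, 14(3):393--410, 1984.

\bibitem[OA19]{oa-19}
E.~Oh and H.-K. Ahn. A new balanced subdivision of a simple polygon for
time-space trade-off algorithms. \emph{Algorithmica}, 81:2829--2856, 2019.
Also in ISAAC 2017. arXiv:1709.09932.

\end{thebibliography}

\end{document}
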